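# The GDoF Region of the MIMO Z-Interference Channel with Delayed CSIT: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained derivation is given of the generalized degrees of freedom (GDoF) region of the MIMO Z-interference channel with delayed channel state information at the transmitters (CSIT), for all antenna numbers and all interference exponents $\alpha\ge0$. The outer bound rests on one inequality between two scalar observations. A two-phase scheme with one parameter meets it, in the same way for weak and strong interference. The region is the one stated by Mohanty and Varanasi when $\alpha\le1$, when the interfering transmitter has no more antennas than the receiver it disturbs, and when their weighted-sum bound is inactive. In every remaining case their theorem is shown to be false, and the true region is strictly larger. The correction changes one constant in their formula.

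## I. INTRODUCTION

In the Z-interference channel (Z-IC), two links share a medium and only one of them disturbs the other. With delayed CSIT, the interfering transmitter cannot steer its signal away from the unintended receiver, but it can later compute what that receiver overheard. Maddah-Ali and Tse [2] discovered the value of this knowledge, and Vaze and Varanasi [3] determined the resulting degrees of freedom of the MIMO interference channel. Unequal link strengths are captured by the GDoF of [4], which were computed for MIMO interference channels with perfect CSIT in [5].

Mohanty and Varanasi [1, Theorem 1] stated the GDoF region of the MIMO Z-IC with delayed CSIT. Their converse uses an extremal inequality and a case-by-case optimization over the rank of a covariance matrix. Their scheme uses block-Markov encoding, backward decoding, and a power allocation for each corner point in each interference regime. These methods were carried to channels with two cross-links in [6], [7]. We know of no other proof of the theorem, and of no earlier correction.

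That theorem cannot be proved as stated, because it is false for some $\alpha>1$. For the $(1,3,1,3)$ Z-IC with $\alpha=2$ it asserts $d_1+d_2/3\le4/3$, whereas $(d_1,d_2)=(1,2)$ is achievable. We therefore determine the exact region for all parameters. This proves the theorem of [1] in every case in which it is true, and replaces it in the others.

The proof needs no extremal inequality, covariance optimization, block-Markov structure or list of corner points, and it never divides into cases by antenna numbers. It uses only Fano's inequality, elementary properties of entropy and the law of large numbers.

Several ingredients are borrowed, although all are proved here. The genie-aided start of the converse and the use of statistically equivalent antennas follow [1]–[3]. Lemma 1 is an averaged form of an estimate in [5]. Quantizing past interference and multicasting it comes from [8], [9] and is used in [1]. Placing private data at the noise level comes from [4], and a scheme for weak interference without block-Markov coding appears in [7]. Our encoder and decoder adapt quantize-map-forward [10], noisy network coding [11] and Slepian–Wolf coding over broadcast channels [12]; related joint source-channel coding is applied to delayed CSIT in [13].

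The step we have not found elsewhere is the case $\alpha>1$ of Lemma 3, which is proved by slightly rotating a channel vector. Its closest relatives are the sum-set inequalities of Davoodi and Jafar [14], which also compare linear combinations at different power levels, but by counting aligned images.

Sections II and III give the model and the result. Section IV proves the outer bound, and Sections V and VI prove achievability. Section VII explains the disagreement with [1], and Section VIII concludes.

*Notation:* Logarithms are binary, $\rho\ge1$, and $\ell\triangleq\log\rho$. We write $|A|$ for a determinant, $A^\dagger$ for a conjugate transpose, and $x^+=\max(x,0)$. A term $\mathcal O(1)$ is bounded in absolute value by a constant that depends only on $\alpha$ and the antenna numbers.

## II. THE CHANNEL MODEL

The model is that of [1]. In the $(M_1,M_2,N_1,N_2)$ Z-IC, transmitter $T_i$ has $M_i$ antennas and sends a message $W_i$ to receiver $R_i$, which has $N_i$ antennas. The messages are independent and uniform. For $t=1,\dots,n$,

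$$
\begin{aligned}
Y_1(t)&=\sqrt\rho\,H_{11}(t)X_1(t)+\sqrt{\rho^\alpha}\,H_{12}(t)X_2(t)+Z_1(t),\\
Y_2(t)&=\sqrt\rho\,H_{22}(t)X_2(t)+Z_2(t).
\end{aligned}
$$

All channel and noise entries are independent $\mathcal{CN}(0,1)$ variables. Let $\mathcal H(t)$ collect the three matrices at time $t$, and let a superscript $t$ denote a sequence up to time $t$. The input $X_i(t)$ is a function of $(W_i,\mathcal H^{t-1})$, and $R_i$ decodes from $(Y_i^n,\mathcal H^n)$.

Each transmitter has unit power. The converse uses only $\frac1n\sum_t\mathbb E\|X_i(t)\|^2\le1$, while the scheme always satisfies $\|X_i(t)\|\le1$. The exact form of the constraint is therefore immaterial.

A rate pair $(\bar R_1,\bar R_2)$ is achievable if the error probability can be made to vanish as $n\to\infty$. The GDoF region $\mathbf D$ consists of the limits of $(\bar R_1/\ell,\bar R_2/\ell)$ along achievable pairs as $\rho\to\infty$.

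## III. MAIN RESULT

For $a_1,a_2\ge0$, let $f(u,(a_1,u_1),(a_2,u_2))$ be the largest sum of at most $u$ entries from a list with $u_1$ copies of $a_1$ and $u_2$ copies of $a_2$. This is the function $f$ of [1], [5].

**Lemma 1.** *Take a $(u_1+u_2)\times u$ matrix of independent $\mathcal{CN}(0,1)$ entries. Multiply $u_1$ of its rows by $\sqrt{\rho^{a_1}}$ and the others by $\sqrt{\rho^{a_2}}$. The resulting matrix $A$ satisfies*

$$
\mathbb E\log|\mathbf I+A^\dagger A|=\mathbb E\log|\mathbf I+AA^\dagger|=f(u,(a_1,u_1),(a_2,u_2))\,\ell+\mathcal O(1).
$$

*Proof:* Expansion in principal minors gives $|\mathbf I+AA^\dagger|=\sum_J\rho^{a(J)}\Delta_J$. Here $J$ runs over sets of at most $u$ rows, $a(J)$ is the sum of their exponents, and $\Delta_J$ is their Gram determinant before scaling. By Gram–Schmidt, $\Delta_J$ is a product of gamma variables, so $\log\Delta_J$ is integrable. The logarithm of the sum differs from $\ell\max_Ja(J)$ by at most $u_1+u_2+\max_J|\log\Delta_J|$. ∎

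Define

$$
m_i\triangleq\min(M_i,N_i),\qquad q\triangleq\min(M_2,N_1),\qquad p\triangleq\min(M_2,N_1+N_2),
$$

$$
F\triangleq f(N_1,(\alpha,M_2),(1,M_1)),\qquad G\triangleq f(M_2,(\alpha,N_1),(1,N_2)),
$$

$$
\bar\alpha\triangleq\max(1,\alpha),\qquad p_\alpha\triangleq q+\frac{p-q}{\bar\alpha}.
$$

Clearly $F\ge m_1$ and $G\ge m_2$. Also $G=m_2+\alpha(p-m_2)$ for $\alpha\le1$, and $G=\alpha q+p-q$ for $\alpha>1$. In both regimes,

$$
G=\alpha p_\alpha+(1-\alpha)^+m_2. \tag{1}
$$

**Theorem 1.** *For all antenna numbers and all $\alpha\ge0$, the region $\mathbf D$ is the set of pairs satisfying*

$$
0\le d_1\le m_1,\qquad 0\le d_2\le m_2, \tag{2}
$$

$$
\frac{d_1}{q}+\frac{d_2}{p_\alpha}\le\frac Fq+\frac G{p_\alpha}-\alpha. \tag{3}
$$

*Proof:* Necessity is shown in Section IV, and sufficiency in Sections V and VI. ∎

The region $\mathbf D_{\rm MV}$ asserted in [1, Theorem 1] is (2)–(3) with $p$ in place of $p_\alpha$.

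**Corollary 1.** *We have $\mathbf D=\mathbf D_{\rm MV}$ unless*

$$
\alpha>1,\qquad M_2>N_1,\qquad\text{and}\qquad q(G-m_2)<p\,m_1. \tag{4}
$$

*Under (4), $\mathbf D$ strictly contains $\mathbf D_{\rm MV}$.*

*Proof:* If $\alpha\le1$ or $M_2\le N_1$, then $p_\alpha=p$. Otherwise $F=\alpha q$, $p_\alpha<p$ and $m_2\le p<G$. Then (3) reads $d_1\le q(G-d_2)/p_\alpha$, while [1] imposes the stricter condition $d_1\le q(G-d_2)/p$. If $q(G-m_2)\ge pm_1$, both regions are the rectangle (2). If not, $\mathbf D$ allows a strictly larger $d_1$ at $d_2=m_2$. ∎

## IV. PROOF OF OUTER BOUND

We use two lemmas. The first records standard facts about linear estimation; its part (b) is needed only for achievability. The second compares one antenna of $R_2$ with one antenna of $R_1$.

**Lemma 2.** *Let $X$ be independent of the Gaussian matrices $(A,B)$, with $\mathbb E\|X\|^2=\mathcal O(1)$. Put $K=\mathbf I+A^\dagger A$.*

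*(a) If $(Z,Z')\sim\mathcal{CN}(0,\mathbf I)$ is independent of $(X,U,A,B)$, then*

$$
I(X;BX+Z'\mid AX+Z,U,A,B)\le\mathbb E\log|K+B^\dagger B|-\mathbb E\log|K|+\mathcal O(1).
$$

*The choice $A=0$ is allowed.*

*(b) If $h(X)=\mathcal O(1)$ and $\mathbb E\|Z\|^2=\mathcal O(1)$, where $Z$ may now have any law and may depend on $(X,A)$, then*

$$
I(X;AX+Z\mid A)\ge\mathbb E\log|K|-\mathcal O(1).
$$

*Proof:* See Appendix A. ∎

**Lemma 3.** *Let $s=\sqrt{\rho^\alpha}\,g_1X+z_1$ and $y=\sqrt\rho\,g_2X+z_2$, with $\mathbb E\|X\|^2\le1$. Suppose that $z_1,z_2$ and the entries of the rows $g_1,g_2$ are i.i.d. $\mathcal{CN}(0,1)$, independent of $(X,U)$. With both informations conditioned on $(U,g_1,g_2)$,*

$$
I(X;y\mid s)\le\frac1{\bar\alpha}I(X;s)+(1-\alpha)^+\ell+\mathcal O(1).
$$

*Proof:* See Appendix B. ∎

We also use the following consequence of the chain rule. If $v$ and $w$ are conditionally independent given $X$, then

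$$
I(X;v)-I(X;v\mid w)=I(v;w)\ge0. \tag{5}
$$

Let $S(t)\triangleq\sqrt{\rho^\alpha}H_{12}(t)X_2(t)+Z_1(t)$. Draw a time $\tau$ uniformly from $\{1,\dots,n\}$, independently of everything else, and set

$$
U\triangleq(\tau,S^{\tau-1},Y_2^{\tau-1},\mathcal H^{\tau-1}).
$$

Variables without a time index are taken at time $\tau$. Since CSIT is delayed, $(X_1,X_2,U)$ is independent of $(\mathcal H,Z_1,Z_2)$. Below, $\epsilon_n\to0$ as $n\to\infty$.

Giving $R_i$ the other message and applying Fano's inequality yields

$$
\bar R_i-\epsilon_n\le I(X_i;\sqrt\rho H_{ii}X_i+Z_i\mid\mathcal H)\le m_i\ell+\mathcal O(1),
$$

by Lemmas 1 and 2(a). This proves (2).

For (3), Fano's inequality gives

$$
\begin{aligned}
\bar R_1-\epsilon_n
&\overset{(a)}\le\tfrac1n\left[h(Y_1^n\mid\mathcal H^n)-h(S^n\mid\mathcal H^n)\right]\\
&\overset{(b)}\le h(Y_1\mid\mathcal H)-h(S\mid U,\mathcal H)\\
&=I(X_1,X_2;Y_1\mid\mathcal H)-I(X_2;S\mid U,\mathcal H)\\
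&\overset{(c)}\le F\ell-I(X_2;S\mid U,\mathcal H)+\mathcal O(1).
\end{aligned}\tag{6}
$$

In (a), $(W_1,\mathcal H^n)$ determines $X_1^n$, and $S^n$ is independent of $W_1$ given $\mathcal H^n$. In (b) we use the chain rule, add $Y_2^{t-1}$ to the conditioning of $S(t)$, and drop the future channel matrices, which are independent of everything up to time $t$. Step (c) is Lemmas 1 and 2(a).

Giving $S^n$ to $R_2$ and using the same chain rule yields

$$
\bar R_2-\epsilon_n\le\tfrac1nI(W_2;S^n,Y_2^n\mid\mathcal H^n)=I(X_2;S,Y_2\mid U,\mathcal H). \tag{7}
$$

From now on the conditioning on $(U,\mathcal H)$ is left implicit. Denote the entries of $S$ by $s_j$ and those of $Y_2$ by $y_i$. Put $r\triangleq p-q\le N_2$ and

$$
\Gamma\triangleq I(X_2;s_{1:q})\le I(X_2;S).
$$

For every $i$ and every $j\le q$, (5) and Lemma 3 give

$$
I(X_2;y_i\mid s_{1:q},y_{1:i-1})\le I(X_2;y_i\mid s_{1:j})\le\frac{I(X_2;s_j\mid s_{1:j-1})}{\bar\alpha}+(1-\alpha)^+\ell+\mathcal O(1).
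$$

To apply the lemma, we have enlarged $U$ by $s_{1:j-1}$ and by all channel rows except the two that produce $s_j$ and $y_i$. Averaging over $j\le q$ and summing over $i\le r$ gives

$$
I(X_2;y_{1:r}\mid s_{1:q})\le\frac{r\,\Gamma}{q\bar\alpha}+r(1-\alpha)^+\ell+\mathcal O(1). \tag{8}
$$

Next apply Lemma 2(a), with $A$ made of the $p\le M_2$ scaled rows that produce $(s_{1:q},y_{1:r})$ and $B$ made of the rows that produce the rest of $(S,Y_2)$. By Lemma 1,

$$
I(X_2;S,Y_2\mid s_{1:q},y_{1:r})\le(G-\alpha q-r)\ell+\mathcal O(1). \tag{9}
$$

The right side of (7) is $\Gamma$ plus the left sides of (8) and (9). Since $1-(1-\alpha)^+=\alpha/\bar\alpha$, the two rate bounds become

$$
\bar R_1-\epsilon_n\le F\ell-\Gamma+\mathcal O(1),\qquad
\bar R_2-\epsilon_n\le\frac{p_\alpha}{q}\Gamma+(G-\alpha p_\alpha)\ell+\mathcal O(1).
$$

Divide the first by $q$, divide the second by $p_\alpha$, and add, so that $\Gamma$ cancels. Letting $n\to\infty$, dividing by $\ell$ and letting $\rho\to\infty$ proves (3).

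## V. GENERAL ACHIEVABILITY SCHEME

*Summary of the scheme:* For a fraction $\lambda\in[0,1]$ of the block, $T_2$ sends its data at full power. For the rest, it lowers its data to the noise level of $R_1$ and adds a codeword that names the quantized interference of the first phase. Each receiver decodes once, at the end of the block.

*Encoding and transmission strategy:* Let $k=\lfloor\lambda n\rfloor$, and let $\Lambda$ be the set of vectors of $N_1k$ Gaussian integers. Draw a codeword $V_i^n(w)$ for each message $w$ of user $i$, and a codeword $C^n(\xi)$ for each $\xi\in\Lambda$. The symbols of $V_i$ lie in $\mathbb C^{M_i}$ and those of $C$ in $\mathbb C^{M_2}$. The first $k$ symbols of each $C^n(\xi)$ are zero. All other symbols are independent and uniform on the ball of radius $1/2$ about the origin. Write $V_i^n=V_i^n(W_i)$.

For $t\le k$, let $Q(t)$ be $\sqrt{\rho^\alpha}H_{12}(t)V_2(t)$ rounded entrywise to the nearest Gaussian integer. For $t>k$, put $Q(t)=0$. By time $k+1$, delayed CSIT gives $T_2$ the point $Q^k\in\Lambda$. With $C^n=C^n(Q^k)$, the inputs are

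$$
X_1(t)=V_1(t),\qquad
X_2(t)=\begin{cases}V_2(t),&t\le k,\\ C(t)+\sqrt{\rho^{-\alpha}}\,V_2(t),&t>k.\end{cases}
$$

The codewords $C^n(\xi)$ are identically distributed and independent of $(V_1^n,V_2^n,\mathcal H^n,Z_1^n,Z_2^n)$, which determines $Q^k$. Hence the selected codeword $C^n$ is also independent of these variables. The tuples $(V_1,V_2,C,Q,Y_1,Y_2,\mathcal H)(t)$ are therefore independent over time, with one law in each phase.

Let $J_i$ and $J_i'$ be the averages over the two phases, with weights $\lambda$ and $1-\lambda$, of

$$
I(V_i,C;Y_i\mid\mathcal H)\qquad\text{and}\qquad I(V_i;Y_i,Q,C\mid\mathcal H),
$$

respectively. They are finite, because $Q(t)$ has finite entropy and the outputs contain Gaussian noise.

*Decoding:* Once a receiver guesses its own message $w$, few values of $Q^k$ remain possible. It collects them in a list $\mathcal L_i(w)$.

Receiver $R_2$ repeats the rounding with $V_2^n(w)$, so $\mathcal L_2(w)$ has one element. Receiver $R_1$ uses

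$$
\mathcal L_1(w)=\Big\{\xi\in\Lambda:\ \sum_{t\le k}\big\|Y_1(t)-\sqrt\rho H_{11}(t)V_1(t;w)-\xi(t)\big\|^2\le4N_1n\Big\}.
$$

For the true pair $(W_1,Q^k)$, each summand is at most $2\|Z_1(t)\|^2+N_1$, which has mean $3N_1$. So $Q^k\in\mathcal L_1(W_1)$ with probability tending to one. For real $x$ we have $\sum_{m\in\mathbb Z}e^{-(m-x)^2}\le1+\sqrt\pi<3$. Multiplying over the $2N_1k$ real coordinates shows that a list has at most $e^{4N_1n}3^{2N_1n}\le2^{9N_1n}$ elements.

Let $\imath(\cdot\,;\cdot)$ denote information density under the law of the transmitted and received sequences. This is the logarithm of the density of the joint law with respect to the product of its two marginals. Fix $\delta>0$. Receiver $R_i$ looks for the unique $w$ such that some $\xi\in\mathcal L_i(w)$ passes both tests

$$
\imath\big(V_i^n(w),C^n(\xi)\,;\,Y_i^n,\mathcal H^n\big)>n(J_i-\delta), \tag{10}
$$

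$$
\imath\big(V_i^n(w)\,;\,Y_i^n,\xi,C^n(\xi),\mathcal H^n\big)>n(J_i'-\delta). \tag{11}
$$

By the law of large numbers, the true pair passes with probability tending to one. Under the product of the marginals, Markov's inequality gives $\Pr(\imath>\gamma)\le2^{-\gamma}$. A wrong message $w$ can pass in two ways.

1. *With $\xi=Q^k$.* The codeword $V_i^n(w)$ is independent of $(Y_i^n,Q^k,C^n,\mathcal H^n)$. So (11) holds with probability at most $2^{-n(J_i'-\delta)}$.

2. *With $\xi\ne Q^k$.* Condition on the messages, their codebooks, the channels, the noises and $C^n$. This fixes $Q^k$, the output and the list, and leaves each $C^n(\xi)$ with $\xi\ne Q^k$ distributed as a fresh codeword $\tilde C^n$. By the union bound, the probability of this event is at most $2^{9N_1n}$ times the probability that $(V_i^n(w),\tilde C^n)$ passes (10). Unconditionally, that pair is independent of $(Y_i^n,\mathcal H^n)$, so the result is at most $2^{9N_1n-n(J_i-\delta)}$.

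Summing over $w$ and taking $\delta$ small, the error probability averaged over codebooks vanishes if each user with positive rate has

$$
\bar R_i<\min(J_i-9N_1,\ J_i'). \tag{12}
$$

Hence it vanishes for some sequence of fixed codebooks.

Appendix C verifies the following lower bounds, where an entry $x$ stands for $x\ell-\mathcal O(1)$.

| Information, given $\mathcal H$ | First phase | Second phase |
|---|---|---|
| $I(V_1,C;Y_1)$ | $F-\alpha q$ | $F$ |
| $I(V_1;Y_1,Q,C)$ | $m_1$ | $m_1$ |
| $I(V_2,C;Y_2)$ | $m_2$ | $m_2$ |
| $I(V_2;Y_2,Q,C)$ | $G$ | $(1-\alpha)^+m_2$ |

By (12) and (1), the scheme achieves every nonnegative pair with

$$
d_1\le\min(m_1,\ F-\lambda\alpha q),\qquad d_2\le\min\big(m_2,\ G-(1-\lambda)\alpha p_\alpha\big). \tag{13}
$$

## VI. WEAK AND STRONG INTERFERENCE – ACHIEVABILITY

Let $(d_1,d_2)$ satisfy (2) and (3). Choose the smallest $\lambda\in[0,1]$ with

$$
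d_2\le G-(1-\lambda)\alpha p_\alpha .
$$

It exists because $d_2\le m_2\le G$. If $\lambda=0$, then (13) holds because $d_1\le m_1\le F$. If $\lambda>0$, the displayed inequality is an equality, and substituting it in (3) gives $d_1\le F-\lambda\alpha q$. So (13) holds again. This completes the proof of Theorem 1.

## VII. DISCUSSION OF RESULTS

### A. A counterexample to the earlier bound

For the $(1,3,1,3)$ Z-IC with $\alpha=2$, we have $q=1$, $p=3$, $p_\alpha=2$, $F=2$ and $G=4$. The bound in [1] is $d_1+d_2/3\le4/3$, which allows only $d_2\le1$ when $d_1=1$. Taking $\lambda=1/2$ in (13) achieves $(1,2)$.

The failure can also be seen informally, without joint decoding. Let $T_2$ send three streams for half of the time, so that $d_2=3/2$. Its interference occupies two power levels at $R_1$. The upper level lies above the desired signal, so $R_1$ already knows it. In the other half of the time, $T_2$ sends a hash that resolves the lower level. This hash fits above the desired signal, where $R_1$ decodes and removes it. All interference is then cancelled, and $d_1=1$.

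### B. Where the earlier converse fails

In [1, Section IV], a single covariance matrix $K(t)$ controls both the entropies conditioned on past outputs and the entropy $h(Y_1(t)\mid\mathcal H(t))$, which is not so conditioned. A signal that is predictable from those outputs adds nothing to the former, yet it can make the latter as large as $F\ell$. Our codeword $C^n$ is essentially such a signal.

That section also treats the nonzero eigenvalues of $K(t)$ as independent of $\rho$. Section IV above needs neither step. The same rank argument appears in [7], following [6]; we make no claim about the final statements of those papers.

### C. Sum-GDoF

Since $p_\alpha\ge q$, the sum $d_1+d_2$ is maximized at $d_2=m_2$. Hence

$$
d_\Sigma=m_2+\min\Big(m_1,\ F-\alpha q+\frac{q(G-m_2)}{p_\alpha}\Big).
$$

For the $(1,2,1,1)$ Z-IC with $\alpha>1$, this is $1+\min\big(1,\alpha^2/(1+\alpha)\big)$, in place of the value $1+\min(1,\alpha/2)$ given in [1]. Both users reach their interference-free GDoF at $\alpha=(1+\sqrt5)/2$ rather than at $\alpha=2$.

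## VIII. CONCLUSION

The GDoF region of the MIMO Z-IC with delayed CSIT follows from one scalar inequality and one two-phase code. The formula of [1] holds exactly outside the range (4), and it holds everywhere once $p$ is replaced by $p_\alpha$. It would be of interest to apply the same two tools to channels with both cross-links present.

## APPENDIX A: PROOF OF LEMMA 2

Estimate $X$ by $K^{-1}A^\dagger(AX+Z)$. The error is $D=K^{-1}(X-A^\dagger Z)$.

(a) Choose a constant $c\ge1$ with $\mathbb E XX^\dagger\preceq c\mathbf I$. Then

$$
\mathbb E[DD^\dagger\mid A,B]\preceq K^{-1}(c\mathbf I+A^\dagger A)K^{-1}\preceq cK^{-1}.
$$

The information in question is at most $h(BD+Z'\mid A,B)-h(Z')$. Since Gaussians maximize entropy, this is at most $\mathbb E\log|\mathbf I+BK^{-1}B^\dagger|+\mathcal O(1)$. Finally, $|\mathbf I+BK^{-1}B^\dagger|=|K+B^\dagger B|/|K|$.

(b) The matrices $K^{-1/2}$ and $K^{-1/2}A^\dagger$ have operator norm at most one, so $\|K^{1/2}D\|\le\|X\|+\|Z\|$. Thus $K^{1/2}D$ has bounded second moment, and

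$$
h(X\mid AX+Z,A)\le h(D\mid A)=h(K^{1/2}D\mid A)-\mathbb E\log|K|\le\mathcal O(1)-\mathbb E\log|K|.
$$

Subtract this from $h(X\mid A)=h(X)=\mathcal O(1)$. ∎

## APPENDIX B: PROOF OF LEMMA 3

All informations are conditioned on $(U,g_1,g_2)$. For a row $g$, write $y_a(g)=\sqrt{\rho^a}\,gX+z$, where each new observation has its own independent $\mathcal{CN}(0,1)$ noise $z$. If such an observation $v$ can be predicted from other observations $w$ with mean square error at most $\sigma^2$, then

$$
I(X;v\mid w)=h(v\mid w)-\log\pi e\le\log\sigma^2. \tag{14}
$$

Every row $g=g_1\cos\theta+g_2\sin\theta$ is standard Gaussian and independent of $(X,U)$. Therefore

$$
\phi(a)\triangleq I(X;y_a(g))
$$

does not depend on $\theta$. This function is nondecreasing, $\phi(\alpha)=I(X;s)$, and $\phi(0)\le1$ by (14).

### Weak interference

Let $\alpha\le1$. Use (5), and then (14) with the predictor $\sqrt{\rho^{1-\alpha}}\,s$:

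$$
I(X;y\mid s)\le\phi(1)\le I(X;s)+I(X;y_1(g_1)\mid s)\le I(X;s)+\log(1+\rho^{1-\alpha}).
$$

The last term is at most $(1-\alpha)\ell+1$.

### Strong interference

Let $\alpha>1$. The idea is that, given $s$, a weak observation along $g_2$ is equivalent to a stronger observation along a row close to $g_1$. For $0\le a\le1$ and $0\le c\le\alpha-1$, put

$$
g=\sqrt{1-\rho^{-c}}\,g_1+\sqrt{\rho^{-c}}\,g_2,\qquad v_a=y_{a+c}(g),\qquad w_a=y_a(g_2).
$$

With $\kappa=\sqrt{(1-\rho^{-c})\rho^{a+c-\alpha}}\le1$, the difference $v_a-\kappa s-w_a$ is pure noise of variance at most $3$. By (14), both $I(X;v_a\mid w_a,s)$ and $I(X;w_a\mid v_a,s)$ are at most $\log3$. Expanding $I(X;v_a,w_a\mid s)$ in both orders and using (5),

$$
I(X;w_a\mid s)=I(X;v_a\mid s)+\mathcal O(1)=\phi(a+c)-I(v_a;s)+\mathcal O(1), \tag{15}
$$

uniformly in $a$ and $c$.

Since $v_a$ is a degraded version of $v_1$, we have $I(v_a;s)\le I(v_1;s)$. Also $I(X;w_1\mid s)=I(X;y\mid s)$, and $I(X;w_a\mid s)\le\phi(a)$ by (5). Subtracting (15) at $a$ from (15) at $1$ therefore gives

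$$
I(X;y\mid s)\le\phi(a)+\phi(1+c)-\phi(a+c)+\mathcal O(1).
$$

Integrate this over $c\in[0,\alpha-1]$ with $a=0$, integrate it over $a\in[0,1]$ with $c=\alpha-1$, and add:

$$
\alpha\,I(X;y\mid s)\le\Big(\int_1^\alpha\phi-\int_0^{\alpha-1}\phi\Big)+\Big(\int_0^1\phi+\phi(\alpha)-\int_{\alpha-1}^\alpha\phi\Big)+\mathcal O(1).
$$

The integrals cancel, leaving $\phi(\alpha)+\mathcal O(1)=I(X;s)+\mathcal O(1)$. ∎

## APPENDIX C: ACHIEVABLE GDOF REGION

We verify the table of Section V, conditioning on $\mathcal H$ throughout. Each entry follows from Lemma 2(b) and Lemma 1, with rounding errors and the term $H_{12}V_2$ counted as noise of bounded second moment.

*First phase.*

- Row 1: $I(V_1;Y_1)=I(V_1,V_2;Y_1)-I(V_2;Y_1\mid V_1)\ge F\ell-\alpha q\ell-\mathcal O(1)$, where Lemma 2(a) bounds the subtracted term.
- Row 2: $Y_1-Q$ is $\sqrt\rho H_{11}V_1$ plus noise.
- Row 3: $Y_2$ is $\sqrt\rho H_{22}V_2$ plus noise.
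- Row 4: $(Q,Y_2)$ is $(\sqrt{\rho^\alpha}H_{12}V_2,\ \sqrt\rho H_{22}V_2)$ plus noise.

*Second phase.*

- Row 1: $Y_1$ is $\sqrt\rho H_{11}V_1+\sqrt{\rho^\alpha}H_{12}C$ plus the noise $H_{12}V_2+Z_1$.
- Row 2: $Y_1-\sqrt{\rho^\alpha}H_{12}C$ is $\sqrt\rho H_{11}V_1$ plus the same noise.
- Row 3: $I(V_2,C;Y_2)\ge I(C;Y_2\mid V_2)=I(C;\sqrt\rho H_{22}C+Z_2)$.
- Row 4: $Y_2-\sqrt\rho H_{22}C=\sqrt{\rho^{1-\alpha}}H_{22}V_2+Z_2$. For $\alpha\ge1$ the entry is zero and there is nothing to prove. ∎
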